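\documentclass[12pt]{article}
\begin{document}
\title{Short Proofs of the Noncommutative Vieta Theorem\\
and of the Theorem on Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A polynomial with prescribed roots can be studied in two directions. One may
build a product of linear factors, check that it has these roots, and appeal to
a uniqueness theorem. Or one may start from the polynomial and divide. In this
note we apply the second method to the noncommutative Vieta theorem, where it
makes the uniqueness theorem unnecessary.

Let $x_1,\ldots,x_n$ be solutions of
\begin{equation}
x^n+a_1x^{n-1}+\ldots+a_n=0
\end{equation}
in an associative ring $R$ with unit. Fuchs and Schwarz [5] expressed the trace
of $a_1$ and the determinant of $a_n$ through independent solutions; see also
[2]. Gelfand and Retakh [8] found all the coefficients themselves. They attached
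to generic solutions certain conjugates $y_k=v_kx_kv_k^{-1}$ (section 2), and
their main result, Theorem 2 of [8] and Theorem 1 below, is that
\begin{equation}
a_k=(-1)^k\Lambda_k,\qquad\mbox{where}\quad
\Lambda_k=\sum_{n\geq i_1>\ldots>i_k\geq 1}y_{i_1}\cdots y_{i_k}.
\end{equation}

Several proofs are known. The one in [9] rests on the Sylvester identity for
quasideterminants, and Fung [6] gave an inductive derivation without them. The
shortest we know, and the closest to ours, are those of Etingof, Gelfand and
Retakh [4, Theorems 1.1 and 1.3] and of Delenclos and Leroy [3, sections 2--4].
In [4] one inverts the full Wronski matrix to get uniqueness, factors a
differential operator, and applies the result to the series $e^{tx_k}$ in
characteristic zero. In [3] one uses least left common multiples over a
skew-field and a formula for the value of a product of polynomials, and then
identifies the conjugating elements with the $v_k$. The idea of adding one root
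at a time by conjugating it goes back to Wedderburn [12]; see also
[11, section 16].

We keep that idea, and claim no new principle for Theorem 1. What we offer is a
proof with fewer steps. It is a single induction, valid in every ring, in which
the induction hypothesis does the work of the uniqueness theorem. It needs no
invertibility of the full Vandermonde matrix, no common multiples, no general
product formula and no quasideterminant identity. Since the proofs in [3] and
[4] are already short, the saving is necessarily modest.

The saving is much larger for the other main statement of [8], given there as
Theorem 5 without proof. It was established by Wilson [13] in a paper of some
twenty pages. Let $K$ be a commutative field of any characteristic, and let
$x_1,\ldots,x_n$ now be the generators of the free skew-field over $K$.

\medskip
{\bf Theorem 2}. {\it A polynomial in $y_1,\ldots,y_n$ over $K$ is invariant
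under all permutations of $x_1,\ldots,x_n$ if and only if it is a polynomial in
$\Lambda_1,\ldots,\Lambda_n$. The $\Lambda_k$ generate a free algebra.}
\medskip

A parallel result for the universal algebra of pseudo-roots is deduced in [10]
from a basis theorem for that algebra. Our proof needs no such basis. In
suitable free variables a transposition of two neighbouring roots acts by
\[
(\alpha\beta,\ \beta\alpha+\beta)\ \longmapsto\ (\alpha\beta+\beta,\ \beta\alpha),
\]
and it is enough to compare the coefficients of one monomial. We have not seen
this argument elsewhere. Theorem 1 is proved in sections 1--3, and Theorem 2 in
sections 4 and 5.

\bigskip
{\bf 1}. We first fix the notation. Let $A=(a_{ij})$ be a square matrix over
$R$, and let $A^{pq}$ be what remains after deleting row $p$ and column $q$.

\medskip
{\bf Definition}. {\it If $A^{pq}$ is invertible, the quasideterminant of $A$
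at $(p,q)$ is}
\[
|A|_{pq}=a_{pq}-\sum_{i\neq p,\ j\neq q}a_{pj}\,
\bigl((A^{pq})^{-1}\bigr)_{ji}\,a_{iq}.
\]

{\bf Remark}. The definition in [8] is recursive: it has $|B|_{ij}^{-1}$ in
place of $(B^{-1})_{ji}$, where $B=A^{pq}$. As is well known, ours applies
whenever that one does, and gives the same value. Indeed, by induction on the
size, each recursive $|B|_{ij}$ is the Schur complement of an invertible block
$B^{ij}$. When these complements are invertible, block inversion shows that $B$
is invertible and $(B^{-1})_{ji}=|B|_{ij}^{-1}$. So the results below hold with
either definition.

\medskip
Polynomials are taken in a central variable $t$. The value of $g=\sum b_mt^m$
at $x\in R$ is $g(x)=\sum b_mx^m$. Multiplying out, we see that for $c\in R$
\begin{equation}
\mbox{the value of }(t-c)g\mbox{ at }x\mbox{ is }\ g(x)x-c\,g(x).
\end{equation}

\bigskip
{\bf 2}. For $x_1,\ldots,x_n\in R$ put
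\[
W_k=\left(
\begin{array}{ccc}
x_1^{k-1} & \cdots & x_k^{k-1}\\
\cdots & \cdots & \cdots\\
x_1 & \cdots & x_k\\
1 & \cdots & 1
\end{array}\right),
\qquad v_k=|W_k|_{1k}.
\]
The sequence $x_1,\ldots,x_n$ is {\it generic} if $v_1,\ldots,v_n$ are defined
and invertible. In that case we put $y_k=v_kx_kv_k^{-1}$.

Deleting row $1$ and column $k$ of $W_k$ leaves $W_{k-1}$. So the definition of
$v_k$ says that the monic polynomial
\[
g_k=t^{k-1}-(x_1^{k-1},\ldots,x_{k-1}^{k-1})\,W_{k-1}^{-1}\,
(t^{k-2},\ldots,t,1)^{T}
\]
of degree $k-1$ (with $g_1=1$) satisfies
\begin{equation}
g_k(x_1)=\ldots=g_k(x_{k-1})=0,\qquad g_k(x_k)=v_k.
\end{equation}
This is all that the proof of Theorem 1 uses about $v_k$.

\medskip
{\bf Example}. We have $v_1=1$ and $y_1=x_1$. Next, $g_2=t-x_1$, so
$v_2=x_2-x_1$ and $y_2=(x_2-x_1)x_2(x_2-x_1)^{-1}$.

\medskip
{\bf Theorem 1}. {\it Let $x_1,\ldots,x_n$ be a generic sequence of roots of
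$f=t^n+a_1t^{n-1}+\ldots+a_n$. Then
\[
f=(t-y_n)\cdots(t-y_1).
\]
Equivalently, on expanding the product, the formulas (2) hold for
$k=1,\ldots,n$.}

\bigskip
{\bf 3}. The case $n=2$ shows the method. Write $f=(t-c)(t-x_1)+r$ with
$c,r\in R$. The value at $x_1$ gives $r=0$. The value at $x_2$ then gives
$c(x_2-x_1)=(x_2-x_1)x_2$, that is, $c=y_2$. The general case is no longer.

\medskip
{\bf Proof of Theorem 1}. We use induction on $n$, the case $n=0$ being
trivial. Put $g=g_n$. Since $f$ and $g$ are monic, there is $c\in R$ such that
\[
f=(t-c)g+r,\qquad \deg r<n-1.
\]
By (3) and (4), $r$ vanishes at $x_1,\ldots,x_{n-1}$. Thus both $g$ and $g+r$
are monic of degree $n-1$ with the roots $x_1,\ldots,x_{n-1}$. By induction
both are equal to $(t-y_{n-1})\cdots(t-y_1)$, and so $r=0$. The value at $x_n$
is now $0=v_nx_n-cv_n$, whence $c=y_n$. \hfill Q.E.D.

\medskip
{\bf Corollary}. {\it For a generic sequence and $k\leq n$, the product
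$p_k=(t-y_k)\cdots(t-y_1)$ is the one and only monic polynomial of degree $k$
vanishing at $x_1,\ldots,x_k$.}

\medskip
Indeed, $(t-y_k)g_k$ is such a polynomial by (3) and (4), and every such
polynomial equals $p_k$ by Theorem 1.

\bigskip
{\bf 4}. We turn to Theorem 2. Let $F$ be the free skew-field over $K$ on
$x_1,\ldots,x_n$. Permutations of the $x_j$ extend to automorphisms of $F$. We
use two standard facts (see [1]).

\smallskip
(a) Suppose that a rational expression in $x_1,\ldots,x_n$ over $K$ can be
evaluated at some point of a skew-field having $K$ in its centre. Then it can be
evaluated in $F$. If its value at that point is nonzero, so is its value in $F$.

\smallskip
(b) The algebra of formal power series in noncommuting variables
$\xi_1,\ldots,\xi_n$ over a commutative field $L$ embeds in a skew-field having
$L$ in its centre (Mal'cev and Neumann).

\smallskip
Take $L=K(\lambda_1,\ldots,\lambda_n)$ with commuting indeterminates
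$\lambda_j$, and substitute $x_j=\lambda_j+\xi_j$. No minor of the matrix
$(\lambda_j^m)$ vanishes, since its expansion consists of distinct monomials.
Every quasideterminant in the recursive formula for $v_k$ has, up to sign, a
ratio of such minors as its constant term, so it is an invertible series. By
(a) and (b), the $x_j$ form a generic sequence in $F$, in any order. As $L$ is
central,
\begin{equation}
y_k=\lambda_k+v_k\xi_kv_k^{-1}=\lambda_k+\xi_k+\mbox{terms of higher degree}.
\end{equation}

This substitution also gives a test for freeness: {\it rational expressions
whose series have linearly independent linear parts over $L$ generate a free
$K$-algebra in $F$, as free generators}. For let $Q$ be a nonzero polynomial,
and expand it about the constant terms of these series. The lowest homogeneous
component of the expansion, evaluated on the linear parts, is nonzero, and it is
the lowest component of the value of $Q$. Now apply (a). In particular, (5)
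shows that $y_1,\ldots,y_n$ are free, a fact due to Wilson [13].

Fix $i<n$, and denote by a prime the automorphism of $F$ exchanging $x_i$ and
$x_{i+1}$. By the Corollary,
\begin{equation}
p_k'=p_k\qquad\mbox{for }k\neq i.
\end{equation}
Taking $k=n$, we see that all the $\Lambda_k$ are symmetric.

\medskip
{\bf Lemma 1}. {\it We have $y_j'=y_j$ for $j\neq i,i+1$. There are
$\alpha,\beta\in F$ such that
\[
y_i=\alpha\beta,\quad y_{i+1}=\beta\alpha+\beta,\qquad
y_i'=\alpha\beta+\beta,\quad y_{i+1}'=\beta\alpha,
\]
and such that $\alpha$, $\beta$ and the $y_j$ with $j\neq i,i+1$ are free.}

\medskip
{\bf Proof}. Cancelling monic right factors in (6) gives the first assertion,
and also
\[
(t-y_{i+1}')(t-y_i')=(t-y_{i+1})(t-y_i).
\]
Put $\beta=y_i'-y_i$. The coefficients of $t$ give $y_{i+1}=y_{i+1}'+\beta$.
The constant coefficients then give $y_{i+1}'\beta=\beta y_i$, a relation found
in [10, Proposition 1.1.2]. By (5) and its analogue for the transposed order,
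the series of $\beta$ has constant term $\lambda_{i+1}-\lambda_i\neq 0$. So we
may put $\alpha=y_i\beta^{-1}$, and the four formulas follow.

All of $y_1,\ldots,y_n$ are polynomials in the $n$ elements $\alpha$, $\beta$,
$y_j$ ($j\neq i,i+1$). By (5), the linear parts of these $n$ elements therefore
span the $n$-dimensional space with basis $\xi_1,\ldots,\xi_n$. Hence they are
independent, and the test applies. \hfill Q.E.D.

\bigskip
{\bf 5}. Let $P=\sum c(z)z$ be a polynomial in $y_1,\ldots,y_n$, the sum being
over words $z$ in these letters. In the next lemma $u$ and $w$ may be empty.

\medskip
{\bf Lemma 2}. {\it Suppose that $P'=P$. If the word $u$ does not end with
$y_{i+1}$ and the word $w$ does not begin with $y_i$, then}
\[
c(u\,y_{i+1}\,w)=c(u\,y_i\,w).
\]

{\bf Proof}. Expand $P$ and $P'$ in the free variables of Lemma 1. Let $\bar u$
and $\bar w$ be obtained from $u$ and $w$ by writing $\alpha\beta$ for $y_i$
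and $\beta\alpha$ for $y_{i+1}$. We compute the coefficient of the monomial
\[
M=\bar u\,\beta\,\bar w .
\]
In either expansion, the contributions to $M$ correspond to the ways of cutting
$M$ into pieces $\alpha\beta$, $\beta\alpha$, $\beta$ and $y_j$
($j\neq i,i+1$).

There is only one way. By hypothesis the displayed $\beta$ has no neighbour
$\alpha$, so it is a piece by itself. The word $\bar u$ contains $\alpha$ and
$\beta$ equally often, so none of its pieces is a single $\beta$. Its cutting
is then forced, reading from the left, and the same holds for $\bar w$.

The single $\beta$ comes from the letter $y_{i+1}$ in $P$, and from the letter
$y_i'$ in $P'$. So $M$ has coefficient $c(u\,y_{i+1}\,w)$ in $P$ and
$c(u\,y_i\,w)$ in $P'$. \hfill Q.E.D.

\medskip
{\bf Example}. For $n=2$ the lemma gives $c(y_1y_1)=c(y_1y_2)=c(y_2y_2)$, and
puts no condition on $c(y_2y_1)$. So the symmetric quadratic forms are spanned
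by $(y_1+y_2)^2$ and $y_2y_1$.

\medskip
What remains is the classical subtraction of leading terms. The {\it weight} of
a word is the sum of its indices, and a {\it staircase} is a word
$y_ky_{k-1}\cdots y_1$. The product $\Lambda_{k_1}\cdots\Lambda_{k_m}$ equals
the product of the staircases of lengths $k_1,\ldots,k_m$, plus heavier words of
the same length.

\medskip
{\bf Proof of Theorem 2}. We saw in section 4 that polynomials in the
$\Lambda_k$ are symmetric. Distinct products of the $\Lambda_k$ have distinct
lightest words, since these can be cut after each $y_1$. So the products are
linearly independent, and the $\Lambda_k$ are free.

Now let $P\neq 0$ be symmetric, and let $z$ be a word of least weight with
$c(z)\neq 0$. We claim that every letter $y_{i+1}$ of $z$, $i\geq 1$, is
immediately followed by $y_i$. If not, write $z=u\,y_{i+1}\,w$, displaying the
leftmost letter for which this fails. Then $w$ does not begin with $y_i$. Nor
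does $u$ end with $y_{i+1}$, since that letter would be an earlier failure. By
Lemma 2 the lighter word $u\,y_i\,w$ has coefficient $c(z)\neq 0$, a
contradiction.

Thus $z$ is a product of staircases, say of lengths $k_1,\ldots,k_m$ with
$m\geq 0$. Subtract $c(z)\Lambda_{k_1}\cdots\Lambda_{k_m}$ from $P$. The
difference is symmetric, the word $z$ has disappeared, and only heavier words of
the same length have been affected. There are finitely many words of length at
most $\deg P$, so by repeating this step we reach zero. \hfill Q.E.D.

\medskip
{\bf Remark}. A {\it descent} of a word is a place where the index strictly
decreases. The replacement in Lemma 2 preserves descents, and by the argument
above it brings any word to a product of staircases. Such a product is
determined by its length and its descents. So the coefficients of a symmetric
polynomial depend only on these two data. Conversely, a polynomial with this
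property satisfies the conclusion of Lemma 2 for every $i$, which is all that
the subtraction requires. This recovers the basis of (nonzero) ribbon Schur
functions described in [7] and [8].

\begin{thebibliography}{99}
\bibitem{1} P. M. Cohn, {\it Skew Fields: Theory of General Division Rings},
Cambridge University Press, 1995.
\bibitem{2} A. Connes and A. Schwarz, Matrix Vieta theorem revisited,
{\it Lett. Math. Phys.} 39 (1997), 349--353.
\bibitem{3} J. Delenclos and A. Leroy, Noncommutative symmetric functions and
$W$-polynomials, arXiv:math/0606614.
\bibitem{4} P. Etingof, I. Gelfand and V. Retakh, Factorization of differential
operators, quasideterminants, and nonabelian Toda field equations,
arXiv:q-alg/9701008.
\bibitem{5} D. Fuchs and A. Schwarz, Matrix Vieta theorem,
{\it Amer. Math. Soc. Transl.} (2) 169 (1995), 15--22.
\bibitem{6} M. K. Fung, On a simple derivation of the noncommutative Vieta
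theorem, {\it Chinese J. Phys.} 44 (2006), 341--347.
\bibitem{7} I. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh and
J.-Y. Thibon, Noncommutative symmetric functions, arXiv:hep-th/9407124.
\bibitem{8} I. Gelfand and V. Retakh, Noncommutative Vieta theorem and symmetric
functions, arXiv:q-alg/9507010.
\bibitem{9} I. Gelfand and V. Retakh, Quasideterminants, I,
{\it Selecta Math.} (N.S.) 3 (1997), 517--546.
\bibitem{10} I. Gelfand, V. Retakh and R. L. Wilson, Quadratic linear algebras
associated with factorizations of noncommutative polynomials and noncommutative
differential polynomials, {\it Selecta Math.} (N.S.) 7 (2001), 493--523.
\bibitem{11} T. Y. Lam, {\it A First Course in Noncommutative Rings}, 2nd ed.,
Springer, 2001.
\bibitem{12} J. H. M. Wedderburn, On division algebras,
{\it Trans. Amer. Math. Soc.} 22 (1921), 129--135.
\bibitem{13} R. L. Wilson, Invariant polynomials in the free skew field,
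{\it Selecta Math.} (N.S.) 7 (2001), 565--586.
\end{thebibliography}
\end{document}
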